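# Braids, mapping class groups, and level structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level $\ell$ subgroups of the braid group and of the mapping class group are the kernels of their actions on the mod $\ell$ homology of a surface. We determine their stable homology with coefficients in $\mathbb Z[1/\ell]$. For the mapping class group and odd square-free $\ell$, it is the homology of the fibre of the map from the Madsen–Tillmann space to the symplectic $K$-theory of $\mathbb Z/\ell$. This extends a rational theorem of Putman to all torsion prime to $\ell$. For the braid group and any odd $\ell$, it is the homology of $\Omega^2S^3\times\Omega B\mathrm{Sp}(\mathbb Z/\ell)^+$. This settles the stable, prime-to-$\ell$ part of a problem of Margalit. The method is categorical delooping, as used by Song and Tillmann for Harer's conjecture. We also find that their vanishing theorem fails at level $p\ge7$.

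## 1. Introduction

Let $\beta_n$ be the braid group, with generators $\sigma_1,\dots,\sigma_{n-1}$, and let $\Gamma_{g,1}$ be the mapping class group of a genus $g$ surface with one boundary component. Fix an odd integer $\ell\ge3$ and put $\Lambda=\mathbb Z/\ell$. Dehn twists along a chain of curves, followed by the action on homology, give homomorphisms
$$\beta_{2g+1}\xrightarrow{\ \phi\ }\Gamma_{g,1}\longrightarrow \mathrm{Sp}_{2g}(\Lambda).$$
The *level $\ell$ subgroups* $\beta_{2g+1}[\ell]$ and $\Gamma_{g,1}[\ell]$ are the kernels of the maps to $\mathrm{Sp}_{2g}(\Lambda)$. For general $n$, $\beta_n[\ell]$ is the kernel of the Burau representation at $t=-1$ reduced modulo $\ell$.

After stabilisation and the plus construction, and using the Madsen–Weiss theorem [MW], the maps become
$$\Omega^2S^3\simeq B\beta_\infty^+\longrightarrow B\Gamma_\infty^+\simeq\Omega_0^\infty MTSO(2)\longrightarrow B\mathrm{Sp}(\Lambda)^+ .$$
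Let $F_\beta$ and $F_\Gamma$ be the homotopy fibres of $B\beta_\infty^+$ and $B\Gamma^+_\infty$ over $B\mathrm{Sp}(\Lambda)^+$. The classifying spaces of the level subgroups map naturally to these fibres.

**Theorem 1.1.** *There is an absolute constant $C$ with the following properties.*

*(a) If $\ell$ is odd and square-free and $g\ge C(q+1)^2$, then*
$$H_q(\Gamma_{g,1}[\ell];\mathbb Z[1/\ell])\xrightarrow{\ \cong\ }H_q(F_\Gamma;\mathbb Z[1/\ell]).$$

*(b) If $\ell$ is odd and $n\ge C(q+1)^2$, then*
$$H_q(\beta_n[\ell];\mathbb Z[1/\ell])\xrightarrow{\ \cong\ }H_q(F_\beta;\mathbb Z[1/\ell]).$$
*Moreover $F_\beta\simeq\Omega^2S^3\times\Omega B\mathrm{Sp}(\Lambda)^+$.*

Thus a level structure creates new stable torsion, which comes from symplectic $K$-theory. For an odd prime $p$ and large $n$, for example,
$$H_2(\beta_n[p];\mathbb Z[1/p])\cong\mathbb Z/2\oplus\mathbb Z/(p^2-1).$$
We do not determine the torsion at primes dividing $\ell$, and we do not treat even $\ell$.

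**1.2 Background:** Charney [Ch] showed that congruence subgroups of general linear groups have stable homology once the level is inverted, and that it is described by relative $K$-theory. For mapping class groups, Putman [P] proved that $\Gamma_{g,1}[\ell]$ and $\Gamma_{g,1}$ have the same *rational* homology in degree $q$ when $g\ge 2q^2+7q+2$. For braid groups Margalit posed the following.

**Problem** ([Mar, Problem 3.6]). *Compute the homology of the level subgroups of $\beta_n$.*

At level 2 one obtains the pure braid group, and at level 4 the first rational homology was found in [KM]; see [BPS] for the state of the problem. As far as we know, the prime-to-$\ell$ torsion had not been determined beyond low degrees in either family.

**1.3 Strategy:** Song and Tillmann [ST] proved that $\phi$ is trivial in stable homology. Their idea is to extend a homomorphism to a monoidal functor and to study it after delooping, where it is much more constrained. We use this idea twice. Its most direct use gives the splitting of $F_\beta$.

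The harder task is to show that the symplectic group acts trivially on the homology of the level subgroup. For this we fix only part of a level structure, namely a homomorphism from the homology of the surface to a $\Lambda$-module $A$. Such structures can be glued, so they form monoidal categories. After delooping, the functor that forgets the structure is seen to be an equivalence away from $\ell$ on components.

**Theorems 4.3 and 5.1.** *In a stable range, and away from $\ell$, the stabiliser of a partial level structure has the homology of the whole group.*

This controls the coinvariants of the homology of the level subgroup under large subgroups of the symplectic group. In positive characteristic, coinvariants do not detect every representation. Lemma 7.3 shows that they detect those which occur here.

**1.4 Sources of the other ingredients:** Partial level structures appear in [P], and Lemma 6.2 is a central stability argument as in [PS]. The induction in Section 3 follows Miller, Patzt, Petersen and Randal-Williams [MPPR], and the operator $U$ is that of Ellenberg, Venkatesh and Westerland [EVW].

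Rationally, and in a range depending on $A$, Theorem 4.3 is due to Landesman and Levy [LL]; see [Ma] for recent work on such ranges. We need finite coefficients and a uniform range, so we give a proof. Lemma 4.2 is an algebraic form of their argument with two-sided bar constructions. Proposition 4.1 adapts the averaging method of Etingof and Graña [EG], and Lemma 7.3 uses Howe's notion of rank [Ho].

## 2. Definition of the categories

Throughout, $k$ is an algebraically closed field in which $\ell$ is invertible, and homology has coefficients in $k$ unless stated otherwise. We write $n\succeq x$ for $n\ge C(x+1)$. Here $C$ is a constant that may grow from one statement to the next but never depends on $\ell$ or $k$.

Let $E_n=\Lambda^n$, with basis $x_1,\dots,x_n$, with the alternating form $\langle x_i,x_j\rangle=1$ for $i<j$, and with the functional $\varepsilon(x_i)=1$. Let $Q_n$ be the group preserving the form and $\varepsilon$. Put $z=x_1-x_2+x_3-\cdots$.

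- For odd $n$, the vector $z$ spans the radical, $V_n=\ker\varepsilon$ is non-degenerate, and $Q_n=\mathrm{Sp}(V_n)$.
- For even $n$, $E_n$ is non-degenerate, $\varepsilon=\langle z,-\rangle$, and $Q_n$ is the stabiliser of $z$ in $\mathrm{Sp}(E_n)$.

For a finite $\Lambda$-module $A$, we call the elements of $A^n=\mathrm{Hom}(E_n,A)$ *words*. The group $Q_n$ acts on them from the right. Write $a^b=2b-a$ for the reflection of $a$ in $b$. The Burau homomorphism $\beta_n\to Q_n$ is given by
$$(\dots,a,b,\dots)\,\sigma_i=(\dots,b,a^b,\dots).$$
It is onto because $\ell$ is odd [AC, BPS].

Let $\Gamma_n$ be the mapping class group of the double cover of a disc branched at $n$ points, so that $\Gamma_{2g+1}=\Gamma_{g,1}$. The Burau homomorphism factors as
$$\beta_n\longrightarrow\Gamma_n\longrightarrow Q_n .$$
Each of the three sequences is a monoidal groupoid, and these maps are monoidal functors [HVW, SW].

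Let $G$ stand for any of the three. We regard $G_j\subset G_n$ as acting on the last $j$ strands, and write $G_n[\ell]=\ker(G_n\to Q_n)$. The map $H_q(G_n)\to H_q(G_\infty)$ is an isomorphism for $n\succeq q$, by the stability theorems of Arnold and Harer and by [SW, Theorem A]. Note that $Q_{n-m}$ is the full stabiliser of $x_1,\dots,x_m$, since the other basis vectors span $\{y:\langle x_i,y\rangle=\varepsilon(y)\text{ for }i\le m\}$.

We use the Salvetti complex $\mathrm{Sal}_n$, a free resolution of the trivial $\beta_n$-module [DS]. It consists of the cellular chains of a model in which juxtaposition of braids is cellular and strictly associative. Its cells are the products of top cells $e_p$, where $e_p$ has $p$ strands and degree $p-1$. The boundary of $e_p$ is the signed sum of the cells $T(e_ie_{p-i})$, where $T$ runs through the positive lifts of the $(i,p-i)$-shuffles.

Thus the Salvetti complexes form a tensor algebra. If $R$ is a differential graded tensor algebra on generators $X$, every left module $Z$ has the *small resolution*
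$$\mathrm{cone}(R\otimes X\otimes Z\to R\otimes Z).$$
We apply this in two settings.

First, consider sequences of complexes of $G_n$-modules, multiplied by induction. Take the algebra $k[G_n]\otimes_{\beta_n}\mathrm{Sal}_n$, and let $Z$ be the sequence of trivial modules. Filter the small resolution by the number $m$ of strands outside the first factor. In weight $n$ the graded pieces are
$$k[G_n]\otimes_{\beta_{n-m}\times G_m}(\mathrm{Sal}_{n-m}\otimes D^G_m).$$
Here $D_m^G$ is $k[G_m/G_{m-p}]$ in degree $p$, for $0\le p\le m$, and its $i$-th face map is right multiplication by $\sigma_i\cdots\sigma_{p-1}$. For $G=Q$ this face deletes the $i$-th entry of $(gx_1,\dots,gx_p)$. We obtain:

**Proposition 2.1.** *For a right $G_n$-module $N$, the chains $C_*(G_n;N)$ have a finite filtration with graded pieces*
$$C_*(\beta_{n-m}\times G_m;N\otimes D_m^G),\qquad 0\le m\le n.$$
*The bottom piece is $C_*(\beta_n;N)$. Adding strands on the left preserves the filtration.*

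**Proposition 2.2.** *There is an absolute constant $\kappa$ such that the following hold for $m\ge1$.*

1. *$D_m^\beta$ is acyclic.*
2. *If $H_d(D_m^\Gamma)\ne0$, then $m\le\kappa(d+1)$.*
3. *If $H_d(D_m^Q)\neq0$, then $m\le\kappa(d-1)$.*

*Proof.* For $G=\beta$ the algebra is equivalent to $Z$, so $D^\beta$ computes $k\otimes^L_RR=k$ in weight zero.

In general $D_m^G$ is the augmented chain complex of the complex of destabilisations, shifted by one. The handedness of the braiding does not matter, since a reflection of the surface exchanges the two choices. This complex is $(m-c)/3$-connected. For $\Gamma$ this is proved in [HVW], with $c$ absolute. For $Q$ it is proved in [SW], with $c$ depending only on the unitary stable rank, which is uniformly bounded for the rings $\mathbb Z/\ell$.

It remains to see that $H_0(D^Q_m)=H_1(D^Q_m)=0$, that is, that the complex is non-empty and connected. For $m=1$ it is a point. For $m\geq 2$, the group $Q_m$ is generated by the stabiliser $Q_{m-1}$ of $x_1$ together with $\sigma_1$, which takes $x_1$ to the adjacent vertex $x_2$. ∎

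Second, let $\mathcal W$ be the monoidal groupoid whose objects are words in $A$ and whose morphisms are braids. Its chains form the tensor algebra
$$R=\bigoplus_n k[A^n]\otimes_{\beta_n}\mathrm{Sal}_n.$$
Let $\pi=\coprod_n\pi_n$, with $\pi_n=A^n/\beta_n$, be its monoid of components, and let $\alpha_a\in\pi_1$ be the class of the letter $a$.

For a right $k[\pi]$-module $L$ and a left $k[\pi]$-module $Z$, the small resolution identifies $L\otimes_R^LZ$ with $\bigoplus_pL\otimes k[A^p]\otimes Z$. Up to a sign in each degree, the differential is
$$
\begin{aligned}
\partial(y,w,x)=\sum_i(-1)^i\Big[&\big(y\alpha_{w_i},\,(w_1^{w_i},\dots,w_{i-1}^{w_i},w_{i+1},\dots,w_p),\,x\big)\\
&-\big(y,\,(w_1,\dots,\widehat{w_i},\dots,w_p),\,\alpha_{w_i'}x\big)\Big].
\end{aligned}\tag{2.3}
$$
Here $w_i'$ is $w_i$ reflected successively in $w_{i+1},\dots,w_p$. We say that the letter $w_i$ *exits left* in the first term and *exits right* in the second.

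Braiding the pair $(a,a)$ across a word reflects that word twice. Hence $\alpha_a^2$ is central in $H_*(R)$. We put
$$U=\sum_{a\in A}\alpha_a^2 .$$

## 3. Stability

From now on $A$ is generated by $r$ elements. The *type* of a non-empty word $w$ is $w(\varepsilon^{-1}(1))$. This is the smallest coset $c=a+A'$ of a submodule that contains its letters, and it is invariant under $Q_n$.

**Lemma 3.1.** *Let $n\succeq r$.*

1. *There are $|A'|\cdot|\wedge^2A'|$ orbits of words of length $n$ and type $c$. For $a\in c$, multiplication by $\alpha_a^2$ is a bijection from these to the orbits of length $n+2$ and type $c$. It does not depend on $a$.*
2. *$U:k[\pi_n]\to k[\pi_{n+2}]$ is bijective.*
3. *If $n\succeq q+r$, the map $\mathrm{Stab}_{Q_n}(w)\to Q_\infty$ is an isomorphism on $H_q$ for every word $w$.*

*Proof.* We use Lemma 7.1. For odd $n$, an orbit of type $c$ is given by $w(z)\in c$ and the bivector of the surjection $V_n\to A'$. For even $n$, it is given by the bivector of $(w,\varepsilon):E_n\to A\oplus\Lambda$, whose image is the submodule generated by $c\times\{1\}$. This submodule is isomorphic to $A'\oplus\Lambda$. Both descriptions give the stated count.

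Adding two strands adds an orthogonal hyperbolic plane to $V_n$, respectively $E_n$. This plane contains the unimodular vector $x_2-x_1$, which is killed by $\varepsilon$ and by the word $(a,a,w)$. So all invariants are unchanged when $a\in c$. This proves (1).

For $a\notin c$ the type grows. Hence $U$ is triangular with respect to type, and its diagonal entries are $|c|$ times bijections. This proves (2).

Part (3) follows from Lemma 7.2 and stability for symplectic groups. ∎

Let $\pi^c\subset\pi$ be the submonoid of words with letters in $c$, and let $\hat\pi^c$ be its group completion. It is obtained by inverting the central elements $\alpha_a^2$ with $a\in c$. By (1), its degree $n$ part is the set of orbits of type $c$ when $n$ is large.

Sending $\alpha_b$ to zero for $b\notin c$ defines a ring map $k[\pi]\to k[\hat\pi^c]$. The same triangularity gives
$$k[\pi][U^{-1}]\ \cong\ \prod_ck[\hat\pi^c].\tag{3.2}$$
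On the factor indexed by $c$, the element $\alpha_a^2/U$ is the scalar $1/|c|$ if $a\in c$, and is zero otherwise. So the idempotents in (3.2) are polynomials in the elements $\alpha_a^2/U$.

**Proposition 3.3.** *For $G=\beta,\Gamma,Q$ and $n\succeq q+r$, the map*
$$U:H_q(G_n;k[A^n])\to H_q(G_{n+2};k[A^{n+2}])$$
*is an isomorphism.*

*Proof.* Let $K_n^G$ be the cone of $U$ on chains. It suffices to show that $H_q(K^G_n)=0$ for $n\succeq q+r$.

For $G=Q$, Lemma 3.1 identifies the homology with $H_q(Q_\infty)\otimes k[\pi_n]$, on which $U$ is bijective. Choose $\lambda\ge\kappa$ such that $H_q(K_n^Q)=0$ for $n\ge\lambda(q+r+1)$.

By Proposition 2.1, $K_n^G$ is filtered with graded pieces
$$K^\beta_{n-m}\otimes C_*(G_m;k[A^m]\otimes D_m^G).$$
Take $G=Q$ and $n\ge\lambda(q+r+1)$, and argue by induction on $q$ that $H_q(K^\beta_n)=0$. For $m\ge1$, the second factor has homology in degree $d$ only if $m\le\kappa(d-1)$. In that case $d\ge2$ and
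$$n-m\ge\lambda\big((q+1-d)+r+1\big),$$
so $H_{q+1-d}(K^\beta_{n-m})=0$ by induction. Thus the pieces with $m\ge1$ have no homology in degree $q+1$. Hence $H_q(K_n^\beta)$ injects into $H_q(K_n^Q)=0$.

Now take $G=\Gamma$ and $n\ge\lambda(q+r+2)$. By the case of $\beta$ and Proposition 2.2(2), no graded piece has homology in degree $q$. ∎

Say that a $Q_n$-module has *depth* at most $m$ if all its composition factors occur in $k[Q_n/Q_{n-m}]$, where $Q_j=1$ for $j\le0$.

**Proposition 3.4.** *For all $n$, the module $H_q(\beta_n[\ell])$ has depth at most $\kappa q$, and $H_q(\Gamma_n[\ell])$ has depth at most $\kappa(q+1)$.*

*Proof.* Apply Proposition 2.1 to the bimodule $N=k[Q_n]$. The homology of the $m$-th piece is induced from the $(Q_{n-m}\times Q_m)$-module
$$H_*(\beta_{n-m}[\ell])\otimes H_*(G_m;k[Q_m]\otimes D^G_m).$$
Every simple $Q_m$-module occurs in $k[Q_m]$. So if the first factor has depth at most $j$, the induced module has depth at most $j+m$.

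For $G=Q$, the total homology vanishes in positive degrees. For $q\ge1$, the composition factors of $H_q(\beta_n[\ell])$ therefore occur in degree $q+1$ of the pieces with $m\ge1$. By induction these have depth at most $\kappa(q+1-d)+\kappa(d-1)=\kappa q$.

For $G=\Gamma$, the total homology is $H_*(\Gamma_n[\ell])$. In degree $q$ the pieces have depth at most $\kappa(q-d)+\kappa(d+1)=\kappa(q+1)$. ∎

## 4. Classifying spaces of word categories

For a coset $c$, let $\mathcal W_c\subset\mathcal W$ be the monoidal subcategory of words with letters in $c$, and let $R_c\subset R$ be its chains. We write $B\mathcal W_c$ for its delooping, the classifying space of the corresponding 2-category with one object. Its fundamental group is $\hat\pi^c$. Forgetting the letters is a monoidal functor from $\mathcal W_c$ to the braid groupoid $\mathcal W_0$.

**Proposition 4.1.** *The map $B\mathcal W_c\to B\mathcal W_0$ induces a homology isomorphism on universal covers. Consequently the natural map*
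$$H_*(R_c)[(\pi^c)^{-1}]\longrightarrow H_*(\beta_\infty)\otimes k[\hat\pi^c]$$
*is an isomorphism.*

*Proof.* For a right $\hat\pi^c$-module $Y$, let $C(Y)$ be the complex (2.3) for $R_c$ with $L=Y$ and with $Z=k$ the trivial module. It computes $H_*(B\mathcal W_c;Y)$. We must compare $C(k[\hat\pi^c])$ with the corresponding complex for a one-point alphabet. We do so in three steps.

*Step 1.* Appending a letter $a$ to every word is a chain homotopy between the identity and $(y,w)\mapsto(y\alpha_a,w^a)$. So the diagonal action of $\hat\pi^c$ on $C(Y)$ is homotopically trivial.

Let $J\subset\hat\pi^c$ be the normal subgroup of degree zero elements that act trivially on $c$. Its order is invertible in $k$ by Lemma 3.1(1). Averaging over $J$ shows that $C(Y)\to C(Y_J)$ is a quasi-isomorphism. The degree zero part of $\hat\pi^c/J$ is the group $A'$ of translations of $c$.

*Step 2.* Suppose that $J$ acts trivially on $Y$ and that $Y^{A'}=0$. Let $s\in k[c]$ be the average of the letters, which is fixed by all reflections. Let $\bar\alpha$ be the average of the $\alpha_a$. The map $h(y,w)=(y,(s,w))$ satisfies
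$$(\partial h+h\partial)(y,w)=(y-y\bar\alpha,w).$$
But $\bar\alpha$ is the product of one $\alpha_a$ with the average over $A'$, so it acts as zero on $Y$. Hence $C(Y)$ is acyclic. Together with Step 1, this reduces us to $Y=k[\mathbb Z]$.

*Step 3.* Write $k[c]=ks\oplus I$, where $I$ is the kernel of the augmentation. The words $(s,\dots,s)$ span a subcomplex of $C(k[\mathbb Z])$, which maps isomorphically to the complex for a one-point alphabet.

The quotient is spanned by words consisting of $j$ letters $s$, then a letter in $I$, then arbitrary letters. Filter it by $j$. The exits of the letter in $I$ vanish, because all $\alpha_a$ act in the same way on $k[\mathbb Z]$ and all reflections fix $s$. So each graded piece is a shift of $C(k[\mathbb Z]\otimes I)$. This is acyclic by Step 2.

This proves the first statement. A homology isomorphism of simply connected spaces remains one after looping, so $\Omega_0B\mathcal W_c\to\Omega_0B\mathcal W_0$ is a homology isomorphism. The group completion theorem [MS] applies, because inverting $\pi^c$ amounts to inverting the central elements $\alpha_a^2$. It gives the second statement. ∎

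We now compare inverting $U$ with group completion. Call a letter *native* if it lies in $c$, and *foreign* otherwise. Put $L=k[\hat\pi^c]$, so that foreign letters act on $L$ as zero.

**Lemma 4.2.** *For every left $L$-module $Z$, the map $L\otimes^L_{R_c}Z\to L\otimes_R^LZ$ is a quasi-isomorphism.*

*Proof.* The quotient complex is spanned by the words in (2.3) that contain a foreign letter. Filter it by the number of foreign letters. Reflection in a native letter preserves both nativeness and foreignness. In the graded pieces only native letters can exit.

Define the *block* of a word to be the maximal run, possibly empty, of native letters immediately before its last foreign letter $b$. Filter again by the number of native letters outside the block. In the new graded pieces only letters of the block can exit.

If a letter $a$ of the block exits right, it stays native until it meets $b$. Then it becomes foreign, since 2 is invertible and so $a^b\in c$ would force $b\in c$. It stays foreign afterwards, and so acts as zero on $Z$. Thus only left exits remain.

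Fix $a\in c$ and insert it at the end of the block. This is a null-homotopy of the chain map that multiplies $y$ by $\alpha_a$ and reflects in $a$ all letters before $b$. That map is bijective, so the graded pieces are acyclic. Both filtrations are finite in each degree. ∎

**Theorem 4.3.** *If $n\succeq q+r$, then $\mathrm{Stab}_{\beta_n}(w)\to\beta_\infty$ is an isomorphism on $H_q$ for every word $w\in A^n$.*

*Proof.* Fix $c$. Choose a homogeneous polynomial $u_c$ in the $\alpha_a^2$ that is divisible by $U$ and represents a power of $U$ times the idempotent of $c$ in (3.2). Then $k[\pi][u_c^{-1}]=L$.

Killing the words with a foreign letter is a map of algebras $R\to R_c$. Form the telescopes under right multiplication by a cycle representing $u_c$. This gives a map of left $R$-modules
$$R[u_c^{-1}]\longrightarrow R_c[u_c^{-1}].$$
As $u_c$ is central in homology, the homology groups of both sides and of the cone are $L$-modules.

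Applying $L\otimes_R^L-$ to the source gives $L$. Lemma 4.2 and the Postnikov filtration show that applying it to the target gives
$$L\otimes^L_{R_c}R_c[u_c^{-1}]=L.$$
So $L\otimes^L_R-$ kills the cone. The lowest non-zero homology group of the cone would survive this tensor product, since it is an $L$-module. Hence the cone is acyclic.

Now take the product over all $c$ and apply Proposition 4.1 and (3.2). We find
$$H_*(R)[U^{-1}]\cong H_*(\beta_\infty)\otimes k[\pi][U^{-1}].$$
By Proposition 3.3 and Lemma 3.1(2), the natural map
$$H_q(\beta_n;k[A^n])\to H_q(\beta_\infty)\otimes k[\pi_n]$$
is therefore an isomorphism for $n\succeq q+r$. By Shapiro's lemma it is the direct sum, over the orbits, of the maps in the statement. ∎

## 5. The surface category and the Fourier transform

In this section $\ell$ is square-free and $n=2g+1$. Write $V=V_n$, the first homology of the surface with coefficients in $\Lambda$.

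The moduli spaces of surfaces with one boundary component, equipped with a map to $BA$ that is constant on the boundary, form a homotopy commutative monoid under boundary connected sum. Its homology is the graded commutative ring
$$\mathcal R^A=\bigoplus_gH_*(\Gamma_{g,1};k[\mathrm{Hom}(V,A)]).$$
Galatius and Randal-Williams [GRW] show that this monoid is delooped by the cobordism category of oriented surfaces in $BA$, a delooping that goes back to [T]. It follows from their theorem that the group completion is $\Omega^\infty(MTSO(2)\wedge BA_+)$, naturally in $A$.

The homotopy groups of $MTSO(2)\wedge BA$ are finite and killed by powers of $\ell$. So forgetting the map to $BA$ is a homology isomorphism on each component of the group completion. By Lemma 7.1 the group of components is $\mathbb Z\times\wedge^2A$. Thus
$$\mathcal R^A[\pi_0^{-1}]\cong H_*(\Gamma_\infty)\otimes k[t^{\pm1}]\otimes k[\wedge^2A],\tag{$*$}$$
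where $t$ records the genus.

**Theorem 5.1.** *Let $\ell$ be square-free, and let $n\succeq q+r$ be odd. Then $\mathrm{Stab}_{\Gamma_n}(w)\to\Gamma_\infty$ is an isomorphism on $H_q$ for every word $w\in A^n$.*

*Proof.* The vector $z$ is fixed, so $k[A^n]=k[A]\otimes k[\mathrm{Hom}(V,A)]$ with trivial action on the first factor. The hyperbolic plane added by two strands has basis $e=x_2-x_1$ and $f=x_2-z$, where $z$ belongs to the original $n$ strands. The word $(a,a,w)$ sends $e$ to $0$ and $f$ to $a-w(z)$.

So $U$ acts on the second factor only. It is multiplication by the genus one class $u\in\mathcal R^A$ which is the sum of all homomorphisms killing $e$. By Proposition 3.3, inverting $u$ does not change $H_q$ when $n\succeq q+r$.

For a submodule $A'\subset A$ and a character $\gamma$ of $\wedge^2A'$, define a functional $\theta=\theta_{A',\gamma}$ on $k[\mathrm{Hom}(V,A)]$ by
$$\theta(w)=\begin{cases}\gamma(b(w))&\text{if }w(V)\subset A',\\0&\text{otherwise.}\end{cases}$$
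Here $b(w)$ is the image of the bivector dual to the intersection form. These functionals are invariant, and multiplicative under boundary connected sum. Each therefore induces a ring map
$$\theta:\mathcal R^A\to H_*(\Gamma_\infty)\otimes k[t^{\pm1}],\qquad\theta(u)=|A'|\,t.$$

For $g\ge r$, Lemma 7.1 and triangularity in $A'$ show that the $\theta$ form a basis of the invariant functionals. Hence the part of $\mathcal R^A[u^{-1}]$ in homological degree zero is $\prod_\theta k[t^{\pm1}]$. It follows that
$$\mathcal R^A[u^{-1}]=\prod_\theta\mathcal R^A_\theta .$$
Here $\mathcal R^A_\theta$ is obtained by inverting all classes of homological degree zero and fixed genus that $\theta$ does not kill.

We claim that $\theta$ maps $\mathcal R_\theta^A$ isomorphically to $H_*(\Gamma_\infty)\otimes k[t^{\pm1}]$. If $A'=A$, then $\theta$ kills no element of $\pi_0$, and the claim follows from $(*)$.

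In general, write $A=A'\oplus A''$, which is possible because $\ell$ is square-free. Let $\hat A''$ be the character group of $A''$. The intersection form gives a perfect invariant pairing $(\ ,\ )$ of $\mathrm{Hom}(V,A'')$ with $\mathrm{Hom}(V,\hat A'')$, with values in $k^\times$. Consider the partial Fourier transform
$$[w',w'']\longmapsto|A''|^{-2g}\sum_{\xi\in\mathrm{Hom}(V,\hat A'')}(w'',\xi)\,[w',\xi].$$
It is bijective, equivariant and multiplicative. So it induces a ring isomorphism $\mathcal R^A\cong\mathcal R^{A'\oplus\hat A''}$.

By orthogonality of characters, $\theta_{A',\gamma}$ corresponds to the functional $[w',\xi]\mapsto\gamma(b(w'))$. This functional belongs to the whole module $A'\oplus\hat A''$, so the first case applies and the claim is proved.

Thus the $\theta$ together give an isomorphism
$$H_q(\Gamma_n;k[\mathrm{Hom}(V,A)])\to\bigoplus_\theta H_q(\Gamma_\infty)$$
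in the stated range. Change basis from the $\theta$ to the characteristic functions of the orbits, and apply Shapiro's lemma. ∎

**Remark 5.2.** The choice of the complement $A''$ is the only place where $\ell$ needs to be square-free.

## 6. Double loop spaces and the fibres $F_\beta$ and $F_\Gamma$

The group $Q_\infty=\mathrm{Sp}(\Lambda)$ is perfect. So $BQ_\infty^+$ is simply connected, and both fibres are connected.

**Proposition 6.1.** *There is an equivalence $F_\beta\simeq\Omega^2S^3\times\Omega BQ_\infty^+$. Under it, $F_\beta\to F_\Gamma$ is the projection to the second factor followed by the inclusion of $\Omega BQ^+_\infty$ as the fibre of $F_\Gamma\to B\Gamma^+_\infty$.*

*Proof.* The fibration $F_\beta\to B\beta_\infty^+$ is the pull-back of $F_\Gamma\to B\Gamma_\infty^+$ along $\phi$. By [ST, Theorem 5.2 and Lemma 5.3], $\phi:B\beta^+_\infty\to B\Gamma^+_\infty$ is a map of double loop spaces and is null-homotopic. A null-homotopy trivialises the pull-back in the stated way. ∎

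For the splitting alone, the argument of [ST] can be run directly on $Q$. The braiding descends to the quotient groupoid $Q$, so $\Omega^2S^3\to BQ_\infty^+$ is a map of double loop spaces. Its source is free on a circle and its target is simply connected, so it is null.

Now let $G$ be $\beta$ or $\Gamma$, and let $F=F_G$. The natural maps $H_i(G_n[\ell])\to H_i(F)$ are $Q_n$-invariant and compatible with adding strands.

**Lemma 6.2.** *Suppose that $H_i(G_j[\ell])\to H_i(F)$ is an isomorphism for all $i<q$ and $j\ge N$. If $n\ge N+q+2$ and $n>\kappa(q+1)$, then the image of $H_q(G_{n-1}[\ell])$ generates $H_q(G_n[\ell])$ as a $Q_n$-module.*

*Proof.* The homology of $G_n[\ell]$ with coefficients in $D_n^G$ vanishes in degree $q$, by Proposition 2.2. It is computed by a spectral sequence with
$$E^1_{p,i}=\mathrm{Ind}_{Q_{n-p}}^{Q_n}H_i(G_{n-p}[\ell]).$$
We must show that $E^2_{0,q}=0$. This group can be hit only from the positions $(p,q+1-p)$ with $2\le p\le q+1$. At and next to these positions the rows agree with $D_n^Q\otimes H_i(F)$, by hypothesis. So the corresponding $E^2$-terms vanish by Proposition 2.2(3). ∎

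*Proof of Theorem 1.1.* Put $K_i(n)=H_i(F,BG_n[\ell])$. We show by induction on $q$ that $K_i(n)=0$ for all $i\le q+1$ and $n\ge N_q$, where $N_q-N_{q-1}$ is at most an absolute multiple of $q+1$. The case $q=-1$ holds by connectedness.

Assume the statement for $q-1$, and let $n\ge N_{q-1}$. There is an exact sequence of $Q_n$-modules
$$H_{q+1}(F)\to K_{q+1}(n)\to H_q(G_n[\ell])\to H_q(F)\to0,\tag{6.3}$$
and $Q_n$ acts trivially on $H_*(F)$.

*Coinvariants.* Call a subgroup $S\subset Q_n$ *good* if both $S\to Q_\infty$ and $\tilde S\to G_\infty$ are homology isomorphisms in degrees at most $q+2$, where $\tilde S\subset G_n$ is the preimage of $S$.

Let $X_S\to BS$ be the pull-back of the fibration $BG_\infty^+\to BQ^+_\infty$. If $S$ is good, then $X_S\to BG^+_\infty$, and hence $B\tilde S\to X_S$, is a homology isomorphism in degrees at most $q+1$. The relative Serre spectral sequence over $BS$ gives
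$$K_{q+1}(n)_S=H_{q+1}(X_S,B\tilde S)=0.$$
By (6.3), it follows that $H_q(G_n[\ell])_S\cong H_q(F)$ for every good $S$.

Put $m=\kappa(q+1)$, and suppose $n\succeq q$. Then $Q_n$ is good. For odd $n$, so is $\mathrm{Sp}(W^\perp)$ for every free non-degenerate $W\subset V_n$ of genus $4m$. Indeed, this subgroup is the stabiliser of the word given by projection to $A=W$. So Lemma 3.1(3) applies with $r=8m$, as does Theorem 4.3 or Theorem 5.1.

*The action is trivial.* Choose $N'\succeq q$ with $N'\ge N_{q-1}+q+2$, so that Lemma 6.2 applies from $N'$ on. Put $t=8m+1$, and let $n\ge N'+2t$ be odd. We check the hypotheses of Lemma 7.3 for $M=H_q(G_n[\ell])$.

- The orbit $Q_n/Q_{n-m}$ embeds in $V_n^m$ by means of the vectors $x_i-z$, $i\le m$. So (i) follows from Proposition 3.4.
- By Lemma 6.2, $M$ is generated by the image of $H_q(G_{n-2t-1}[\ell])$. This image is fixed by the braids on the first $2t+1$ strands, which act through a symplectic group of genus $t$. This gives (ii).
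- The coinvariants under $\mathrm{Sp}(W^\perp)$ and under $Q_n$ are both $H_q(F)$. This gives (iii).

Hence $Q_n$ acts trivially on $M$.

Now consider the even index $n+1$. The module $H_q(G_{n+1}[\ell])$ is generated by the image of $M$, which is fixed by $\sigma_2,\dots,\sigma_n$. As $M$ is a trivial module, Lemma 6.2 shows that $H_q(G_{n-1}[\ell])\to M$ is onto. So the image of $M$ is fixed by $\sigma_1$ as well. Thus $Q_{n+1}$ also acts trivially.

*Conclusion.* Let $n\ge N_q:=N'+2t+1$. By (6.3), $K_{q+1}(n)$ is an extension of a trivial module by a trivial module, and its coinvariants vanish. If $I$ is the augmentation ideal, then
$$K_{q+1}(n)=IK_{q+1}(n)=I^2K_{q+1}(n)=0.$$
This completes the induction, with $N_q$ at most an absolute multiple of $(q+1)^2$.

The bound does not depend on $k$. Apply it with $q+1$ in place of $q$, in characteristic zero and in every characteristic prime to $\ell$. The universal coefficient theorem gives the isomorphisms with coefficients in $\mathbb Z[1/\ell]$. The description of $F_\beta$ is Proposition 6.1. ∎

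For an odd prime $p$, the space $B\mathrm{Sp}(\mathbb F_p)^+$ is 2-connected and $\pi_3\cong\mathbb Z/(p^2-1)$ [FP]. Since $H_2(\Omega^2S^3;\mathbb Z)=\mathbb Z/2$, this gives the formula for $H_2(\beta_n[p])$ in the introduction. We can also describe what becomes of the theorem of [ST] in the presence of a level structure.

**Corollary 6.4.** *Let $\ell$ be odd and square-free. In the range of Theorem 1.1 and with coefficients in $\mathbb Z[1/\ell]$, the image of*
$$\phi_*:H_q(\beta_{2g+1}[\ell])\to H_q(\Gamma_{g,1}[\ell])$$
*is the image of $H_q(\Omega B\mathrm{Sp}(\Lambda)^+)\to H_q(F_\Gamma)$.*

*For $\ell=p$ prime and large $g$,*
$$H_2(\Gamma_{g,1}[p];\mathbb Z[1/p])\cong\mathbb Z[1/p]\oplus T,$$
*where $T$ is the quotient of $\mathbb Z/(p^2-1)$ by a subgroup of order dividing 24. The image of $\phi_*$ is $T$, which is non-zero for $p\ge7$.*

*Proof.* The first statement combines Theorem 1.1 and Proposition 6.1. The first three homotopy groups of $B\Gamma_\infty^+$ are $0$, $\mathbb Z$ and $\mathbb Z/24$ [Eb]. So for $\ell=p$ the space $F_\Gamma$ is simply connected, and there is an exact sequence
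$$\mathbb Z/24\to\mathbb Z/(p^2-1)\to\pi_2F_\Gamma\to\mathbb Z\to0.$$
Now apply the Hurewicz theorem. ∎

## 7. Appendix: Symplectic groups over $\mathbb Z/\ell$

Let $V$ be a free non-degenerate symplectic $\Lambda$-module of genus $g$. Both $V$ and $\mathrm{Sp}(V)$ are products of their $p$-primary parts $V_p$ and $\mathrm{Sp}(V_p)$. For a homomorphism $w:V\to A'$, let $b(w)\in\wedge^2A'$ be the image of the bivector dual to the form. The first lemma is classical; compare [Ed].

**Lemma 7.1.** *If $A'$ is generated by at most $g$ elements, then $b$ is a bijection from the $\mathrm{Sp}(V)$-orbits of surjections $V\to A'$ to $\wedge^2A'$.*

*Proof.* We may assume that $\ell$ is a power of $p$. Write $A'=\Lambda^s/K$ with $K\subset p\Lambda^s$. To realise a given bivector, send $s$ vectors in one half of a symplectic basis to generators of $A'$, and choose the images of the dual vectors accordingly.

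A surjection onto $A'$ lifts to a surjection onto $\Lambda^s$. Changing the lift by a map $V\to p^jK$ changes its bivector by a linear term and a quadratic term. The linear term takes every value in $p^jK\wedge\Lambda^s$, and the quadratic term lies in $p^{j+1}K\wedge\Lambda^s$. Also $K\wedge\Lambda^s$ is the kernel of $\wedge^2\Lambda^s\to\wedge^2A'$.

By successive approximation, two surjections with the same bivector have lifts with the same bivector. Witt's theorem for free summands shows that these lifts lie in one orbit. ∎

**Lemma 7.2.** *Let $S$ be the stabiliser of a homomorphism from $V$ to a module generated by $s$ elements. There are non-degenerate summands $Y_p\subset V_p$, of genus at least $g-s$, such that $\prod_p\mathrm{Sp}(Y_p)\subset S$ is a homology isomorphism.*

*Proof.* Work at one prime $p$. By duality, $S$ is the pointwise stabiliser of a submodule generated by non-zero multiples of vectors $b_1,\dots,b_{s'}$, where $s'\le s$ and the $b_i$ are part of a basis.

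Let $X$ be the span of the $b_i$ modulo $p$. Then $S$ fixes $X$ pointwise. So it acts on $X^\perp/(X\cap X^\perp)$, and the kernel of this action is a $p$-group. Choose $Y_p$ orthogonal to the $b_i$ and reducing modulo $p$ to a complement of $X\cap X^\perp$ in $X^\perp$. Both $\mathrm{Sp}(Y_p)$ and $S$ then map onto the same symplectic group over $\mathbb F_p$, with kernels that are $p$-groups. ∎

**Lemma 7.3.** *Let $M$ be a finite-dimensional representation of $\mathrm{Sp}(V)$ over $k$. Suppose that:*

*(i) its composition factors occur in the permutation module $k[V^m]$;*

*(ii) it is spanned by vectors each fixed by $\mathrm{Sp}(Y)$ for some free non-degenerate $Y$ of genus $8m+1$;*

*(iii) $M_{\mathrm{Sp}(W^\perp)}\to M_{\mathrm{Sp}(V)}$ is injective for every free non-degenerate $W$ of genus $4m$.*

*Then the action is trivial.*

*Proof.* Assume $M\ne0$. We first work at one prime $p$, writing $V$ for $V_p$ and $\Lambda$ for its ring of scalars. Fix a faithful character $\psi:\Lambda\to k^\times$.

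For a unimodular vector $v$ and $y\perp v$, put
$$E(v,y)x=x+\langle x,v\rangle y+\langle x,y\rangle v .$$
These maps form a $p$-group $U_v$. Its central subgroup $Z_v=\{E(v,y):y\in\Lambda v\}$ consists of the transvections along $v$. The characters of $U_v/Z_v\cong v^\perp/\Lambda v$ are the maps $E(v,y)\mapsto\psi\langle y,w\rangle$ with $w\perp v$.

*Step 1: a sequence of idempotents.* Start with $V^0=V$ and $M^0=M$. Suppose that a representation $M^{i-1}$ of $\mathrm{Sp}(V^{i-1})$ has been constructed, and consider the groups $U_v$ formed inside $\mathrm{Sp}(V^{i-1})$. If no non-trivial character of any $U_v/Z_v$ occurs in $M^{i-1}$, stop.

Otherwise choose such a character $\chi_i$ of the largest possible order, given by vectors $v_i$ and $w_i$. We may place $v_i$ and $w_i$ in two orthogonal hyperbolic planes. Let $W_i$ be the sum of these planes. Choose a unimodular $y_i$ in the plane of $w_i$ such that $\psi\langle y_i,w_i\rangle$ has the same order as $\chi_i$.

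Let $V^i$ be the orthogonal complement of $W_i$ in $V^{i-1}$. The idempotent $\epsilon_i\in k[U_{v_i}]$ of $\chi_i$ commutes with $\mathrm{Sp}(V^i)$. Put $M^i=\epsilon_iM^{i-1}\neq0$. Suppose that the process stops after $j$ steps.

*Step 2: $j\le2m$.* The vectors $v_i$ and $y_l$ span an isotropic summand. So the elements $E(v_i,y_l)$, for $1\le i,l\le j$, generate an abelian group $N\cong\Lambda^{j\times j}$.

Take $0\ne x\in M^j$ and a character of $N$ on which $x$ has a non-zero component. Write this character as $E(v_i,y_l)\mapsto\psi(b_{il})$. For $l\ge i$, the element $E(v_i,y_l)$ acts on $x$ through $\chi_i$. So $b_{il}=0$ for $l>i$, and $b_{ii}\ne0$ has the order of $\chi_i$.

For $l<i$, the vector $x\in M^{l-1}$ is fixed by $Z_{v_i}$. It is therefore a sum of eigenvectors for the group $U_{v_i}$ formed in $\mathrm{Sp}(V^{l-1})$. By the maximality of $\chi_l$, their characters have order dividing that of $\chi_l$. So $b_{il}$ is a multiple of $b_{ll}$.

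Hence $b$ is a unitriangular matrix times a diagonal matrix with non-zero entries. Its column space needs $j$ generators.

By (i), the same character occurs in $k[V^m]$. It is thus trivial on the stabiliser in $N$ of some $(u_1,\dots,u_m)$. This stabiliser consists of the matrices $(t_{il})$ with
$$\sum_it_{il}\langle u_s,v_i\rangle=0,\qquad\sum_lt_{il}\langle u_s,y_l\rangle=0$$
for all $s$ and all values of the free index. By duality, $b$ is a linear combination of these linear forms:
$$b_{il}=\sum_{s=1}^m\big(\langle u_s,v_i\rangle\xi_{sl}+\eta_{si}\langle u_s,y_l\rangle\big).$$
So its column space lies in a module with $2m$ generators. Over $\mathbb Z/p^a$ such a submodule also needs at most $2m$ generators. Hence $j\le2m$.

*Step 3: $\mathrm{Sp}(V^j)$ acts trivially on $M^j$.* Put $\epsilon=\epsilon_j\cdots\epsilon_1$. By (ii), $M^j$ is spanned by vectors $\epsilon x$ with $x$ fixed by some $\mathrm{Sp}(Y)$ of genus $8m+1$. The sum of the $W_i$ has rank at most $8m$, so $Y\cap V^j$ contains a hyperbolic pair $v,v'$.

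Then $\epsilon x$ is fixed by $Z_v$ and $Z_{v'}$. Since the process has stopped, it is fixed by the groups $U_v$ and $U_{v'}$ formed in $\mathrm{Sp}(V^j)$. These two groups move any unimodular vector of $V^j$ to a multiple of $v$ or $v'$. So the subgroup they generate contains all transvections, and is $\mathrm{Sp}(V^j)$.

*Step 4: all primes.* Carry out Steps 1–3 for each prime dividing $\ell$ in turn, starting each time from the module obtained at the previous prime. This is legitimate because the factors $\mathrm{Sp}(V_p)$ commute. Let $\epsilon$ now be the product of all the idempotents. Choose a free non-degenerate $W$ of genus $4m$ containing the $W_i$ for all primes.

Then $\epsilon M\ne0$ is a direct summand of $M$ as a representation of $\mathrm{Sp}(W^\perp)$, and this group acts trivially on it. So $\epsilon M$ injects into $M_{\mathrm{Sp}(W^\perp)}$.

If some character $\chi_i$ had been chosen, $\epsilon$ would have augmentation zero, and $\epsilon M$ would map to zero in $M_{\mathrm{Sp}(V)}$. This contradicts (iii). Hence $j=0$ at every prime, and Step 3 shows that $\mathrm{Sp}(V)$ acts trivially. ∎

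## References

[AC] N. A'Campo, *Tresses, monodromie et le groupe symplectique*, Comment. Math. Helv. 54 (1979).

[BPS] W. Bloomquist, P. Patzt, N. Scherich, *Quotients of braid groups by their congruence subgroups*, arXiv:2209.09889.

[Ch] R. Charney, *On the problem of homology stability for congruence subgroups*, Comm. Algebra 12 (1984).

[DS] C. De Concini, M. Salvetti, *Cohomology of Artin groups*, Math. Res. Lett. 3 (1996).

[Eb] J. Ebert, *The icosahedral group and the homotopy of the stable mapping class group*, Münster J. Math. 3 (2010).

[Ed] A. Edmonds, *Surface symmetry I*, Michigan Math. J. 29 (1982).

[EG] P. Etingof, M. Graña, *On rack cohomology*, J. Pure Appl. Algebra 177 (2003).

[EVW] J. Ellenberg, A. Venkatesh, C. Westerland, *Homological stability for Hurwitz spaces and the Cohen–Lenstra conjecture over function fields*, Ann. of Math. 183 (2016).

[FP] Z. Fiedorowicz, S. Priddy, *Homology of classical groups over finite fields and their associated infinite loop spaces*, Lecture Notes in Math. 674 (1978).

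[GRW] S. Galatius, O. Randal-Williams, *Monoids of moduli spaces of manifolds*, Geom. Topol. 14 (2010).

[Ho] R. Howe, *On a notion of rank for unitary representations of the classical groups*, in Harmonic Analysis and Group Representations, Liguori (1982).

[HVW] O. Harr, M. Vistrup, N. Wahl, *Disordered arcs and Harer stability*, Higher Structures 8 (2024).

[KM] K. Kordek, D. Margalit, *Representation stability in the level 4 braid group*, Math. Z. (2022).

[LL] A. Landesman, I. Levy, *The Cohen–Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces*, arXiv:2410.22210.

[Ma] Z. Y. Ma, *Optimal homological stability: bounding secondary terms of Cohen–Lenstra moments and $S_d$-fields over $\mathbb F_q[t]$*, arXiv:2611.23721.

[Mar] D. Margalit, *Problems, questions, and conjectures about mapping class groups*, arXiv:1806.08773.

[MPPR] J. Miller, P. Patzt, D. Petersen, O. Randal-Williams, *Uniform twisted homological stability*, arXiv:2402.00354.

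[MS] D. McDuff, G. Segal, *Homology fibrations and the "group-completion" theorem*, Invent. Math. 31 (1976).

[MW] I. Madsen, M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007).

[P] A. Putman, *The stable cohomology of the moduli space of curves with level structures*, arXiv:2209.06183.

[PS] A. Putman, S. Sam, *Representation stability and finite linear groups*, Duke Math. J. 166 (2017).

[ST] Y. Song, U. Tillmann, *Braids, mapping class groups, and categorical delooping*, Math. Ann. 339 (2007).

[SW] I. Sierra, N. Wahl, *Homological stability for symplectic groups via algebraic arc complexes*, arXiv:2411.07895.

[T] U. Tillmann, *On the homotopy of the stable mapping class group*, Invent. Math. 130 (1997).
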